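\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[body={17cm,22cm}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Rumely's local-global principle on surfaces with no omitted place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rumely's local-global principle produces algebraic points with prescribed behaviour at all places but one. We prove that on a smooth surface the omitted place can be dispensed with if and only if every regular function is constant. We also show that this criterion fails in every dimension at least four.
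\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $U$ be a smooth geometrically integral variety over a number field $k$. Extending work of Cantor and Roquette \cite{CR}, Rumely \cite{Ru1} and Moret-Bailly \cite{MB} proved that $U$ has algebraic points all of whose conjugates satisfy given integrality and approximation conditions. Unless $U$ is proper, one place of $k$ must be left free of conditions. For $U=\mathbb A^1$ the product formula shows that this is necessary, and the same holds whenever $U$ has a nonconstant regular function. These theorems leave the following question open.

\begin{question}\label{q}
For which $U$ does the principle hold with no omitted place? Is a nonconstant regular function the only obstruction?
\end{question}

For curves the answer is immediate, and much more is known. Rumely's Fekete--Szeg\H{o} theorem \cite{Ru2} treats an individual system of conditions in terms of its capacity, and Qu and Yang \cite{QY} study the limit distributions of the solutions. In higher dimension, Chinburg's sectional capacity \cite{Chi} gives obstructions. Szachniewicz \cite{Sz} constructs points with approximately prescribed heights, which controls local conditions on average but does not give integrality.

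If $U$ contains enough complete curves, for instance if it is the complement of a subset of codimension $\ge2$ in a projective variety, one can apply \cite{MB} to those curves. For toric varieties there are results over $k$ itself. Chen \cite{Chen} proved strong approximation with Brauer--Manin obstruction, with no omitted place, for complements of codimension two subsets in smooth complete toric varieties. Wei, Xu and Zhu \cite{WXZ} extended this, together with a result of Santens, to all smooth toric varieties with only constant functions.

A surface with only constant functions may, however, contain no complete curve, and may even be Stein. We know of no earlier general result for such surfaces. Here we answer Question \ref{q} for all smooth surfaces, and we answer its second part negatively in dimension $\ge4$.

\subsection{Notation and terminology}
For a place $v$ of $k$, let $\bar k_v$ be an algebraic closure of $k_v$, with ring of integers $\bar\cO_v$ if $v$ is finite. Absolute values extend the usual ones on $\QQ$, and $n_v=[k_v:\QQ_v]/[k:\QQ]$. The height of a zero-cycle is the sum of the heights of its geometric points, with multiplicities. Line bundles are written additively.

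\begin{definition}
An \emph{adelic open set} of $U$ is a family $(W_v)$, indexed by all places of $k$, of nonempty open Galois-stable subsets $W_v\subset U(\bar k_v)$, such that $W_v=\mathcal U(\bar\cO_v)$ for almost all $v$ and some model $\mathcal U$ of $U$. It \emph{contains} $x\in U(\bar k)$ if $\iota(x)\in W_v$ for every $v$ and every $k$-embedding $\iota:\bar k\to\bar k_v$.

We say that $U$ satisfies the \emph{complete local-global principle} if every adelic open set contains a point.
\end{definition}

Shrinking one $W_v$ shows that these points are then Zariski dense. It is enough to find a point after replacing $k$ by a finite extension.

\subsection{Main results}

\begin{theorem}\label{main}
Let $U$ be a smooth geometrically integral surface over a number field $k$. Then $U$ satisfies the complete local-global principle if and only if $H^0(U,\cO_U)=k$.
\end{theorem}

\begin{theorem}\label{counter}
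For every $n\ge4$ there is a smooth quasi-projective geometrically integral variety $U$ of dimension $n$ over a number field $k$, with $H^0(U,\cO_U)=k$, that does not satisfy the complete local-global principle.
\end{theorem}

\begin{remark}
(1) We do not settle dimension three. Unlike \cite{MB}, we impose no splitting conditions on the field of definition of the point.

(2) Theorem \ref{main} is proved by finding a curve on which the given conditions have capacity $>1$. In the negative directions of the intersection form on the boundary, we gain capacity by moving the curve to large height, using arithmetic purity for projective space \cite{Chen}. In the null directions the gain comes either from a N\'eron--Tate height or from a rigidity phenomenon of the kind found by Ueda \cite{Ue}.
\end{remark}

Section 2 works at one place and constructs curves with small Green functions. Section 3 combines these curves and proves the two theorems.

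\section{Curves with small Green functions}

Let $F$ be $\CC$ or a finite extension of $\QQ_p$. We identify varieties with their complex or Berkovich analytifications. A \emph{form} is the curvature of a smooth, respectively model, metric on a $\QQ$-line bundle. It is \emph{positive} if it is K\"ahler, respectively given by a relatively ample model. We write $\alpha\le\beta$ if $\beta-\alpha$ is semipositive, and normalize $dd^c$ so that $dd^c\log\|f\|$ is $[\dv f]$ minus the curvature. For potential theory on Berkovich curves see \cite{Th}.

Let $X$ be a smooth projective geometrically integral surface over $F$. We use three known facts.

\begin{itemize}
\item[(P1)] Let $\beta,\beta'$ be positive forms and $W\subset X$ a nonempty open set. There is a constant $c$ such that
\[\sup_Xu\le\sup_Wu+c,\qquad \int(\sup_Xu-u)\,\beta\wedge\beta'\le c.\]
Here $u$ is any continuous $\beta$-psh function, or $l^{-1}\log\|\sigma\|$ for a nonzero section $\sigma$ of a line bundle with curvature $l\beta$. See \cite{GZ} and \cite[\S6]{BFJ}. The $p$-adic estimate uses only intersection numbers on one regular model.

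\item[(P2)] Let $\beta$ be a form in an ample class and $\psi$ a continuous function. The supremum $u$ of the continuous $\beta$-psh functions $\le\psi$ is continuous and $\beta$-psh, and $(\beta+dd^cu)^2$ is supported on $\{u=\psi\}$. For $\CC$ see \cite{BB,GZ}. In the $p$-adic case the support statement is in \cite{BGJKM}. Continuity is proved in \cite{FGK}, given projective resolution and embedded resolution for models of $X$. These models have dimension three, so both are available \cite{CP,CJS}, \cite[\S2]{BMP}.

\item[(P3)] A continuous semipositive metric on an ample bundle is a uniform limit of Fubini--Study metrics of projective embeddings, respectively of ample model metrics. The mixed curvature measures converge weakly. They integrate $\log\|\sigma\|$ for any nonzero section $\sigma$, and integration by parts holds \cite{GZ,CLT}.
\end{itemize}

We fix the following data.
\begin{itemize}
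\item A simple normal crossings divisor $\Delta=D_1+\dots+D_r$ with geometrically irreducible components.
\item Effective divisors $B_1,\dots,B_s$, whose supports are distinct connected components of $\Delta$, with $B_a\cdot D_i=0$ for all $a,i$. We allow $s=0$. The divisor $D=\sum B_a$ is nef.
\item A closed coordinate ball, respectively bidisc, $K\subset X\setminus\Delta$, and a smaller concentric open one $K_1$.
\item Smooth, respectively model, metrics on the $\cO(D_i)$. If $g_{D_i}$ is minus the logarithm of the norm of the canonical section, we require $g_{D_i}\ge0$ on $X$ and $g_{D_i}=0$ on $K$. This is achieved by truncating any Green function. Define $g_Z$ by linearity for $Z$ supported on $\Delta$. Put $g=g_D$, and let $\theta$ be the curvature of $\cO(D)$.
\item An ample line bundle $A$, metrized with positive curvature $\omega$, and $N\ge1$ with $\pm\theta\le N\omega$.
\end{itemize}

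Choose a nonempty open set $W$ with closure in $K_1$, and let $c$ be given by (P1) for $W$ and $(N+1)\omega$. Choose a continuous $\psi\ge0$ that is $0$ on $W$ and $c+1$ outside $K_1$. For an integer $t\ge1$, let $u_t$ be the envelope of $\psi$ for the form $\theta+\omega/t$, and put
\[\omega_t=\omega+t\theta+t\,dd^cu_t .\]
The functions $u_t$ decrease with $t$, and
\begin{equation}\label{env}
u_t\le c\ \text{ on }X,\qquad u_t\ge0\ \text{ on }K,\qquad \omega_t^2(X\setminus K_1)=0.
\end{equation}
The first property is (P1). The second holds because $\max(u_t,-g)$ is a competitor in the envelope. The third follows from the first and (P2).

\begin{definition}
A smooth geometrically connected curve $C\subset X$ is \emph{admissible} if it is transversal to $\Delta$, meets $K$, and, when $F=\CC$, is transversal to $\partial K$. For $Z$ supported on $\Delta$, let $G_Z$ be the Green function of $C\cap K$ with polar divisor $Z|_C$. Thus $G_Z$ vanishes on $C\cap K$, is harmonic off $K\cup\Delta$, and $G_Z-g_Z$ is continuous on $C$. Put
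\[R_C(Z,Z')=\sum_{x\in C\cdot Z}(G_{Z'}-g_{Z'})(x),\]
the sum being over geometric points with multiplicities.
\end{definition}

For large $T$ put $\rho=\max(g-T,0)$, with a regularized maximum if $F=\CC$. Then $\rho=\sum\rho_a$, where $\rho_a\ge0$ is supported in a neighbourhood of $B_a$ that shrinks as $T$ grows. We have $dd^c\rho_a=\Theta_a-[B_a]$ for a form $\Theta_a$. By dominated convergence, all large $T$ satisfy
\begin{equation}\label{rho}
\int\rho\,\omega\wedge\omega_t<\frac1{16N}.
\end{equation}

The next lemma rests on the following observation. Almost all base points of a suitable pencil lie in $K$, and the remaining ones lie on a curve of comparatively small degree.

\begin{lemma}\label{pencil}
Fix $t$, a function $\rho$ satisfying \eqref{rho}, and a positive form $\omega'$. Put $P=A+tD$. For all sufficiently large and divisible $m$ there are, over $\bar F$, an admissible curve $C\in|mP|$, a closed set $K'\subset K$ meeting $C$, an integer $0<l\le m$, and nonzero sections $f\in H^0(C,mP)$ and $\sigma\in H^0(C,lA)$, such that
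\begin{enumerate}
\item $\|\sigma\|\le1$ and $\|f\|\le e^{mt(u_t+1)}$ on $C$;
\item $\sigma/f$ has no pole on $C\setminus K'$, and $\|f\|\ge e^{-m}$ on the boundary of $C\setminus K'$;
\item $-\int_C\log\|\sigma\|\,\omega'\le m^2$ and $N\int_C\rho\,\omega\le m$.
\end{enumerate}
Moreover, all curves $C'$ in a neighbourhood of $C$ in $|mP|(\bar F)$ are admissible, and $R_{C'}$ is continuous there.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be small. By (P3), \eqref{env} and \eqref{rho}, there is a Fubini--Study, respectively ample model, metric $\|\cdot\|_\varphi=\|\cdot\|e^{-\varphi}$ on $P$, with curvature $\omega_\varphi$, such that
\[|\varphi-tu_t|\le\tfrac12,\qquad\omega_\varphi^2(X\setminus K_1)<\varepsilon,\qquad\int\rho\,\omega\wedge\omega_\varphi<\frac1{16N}.\]
For the last inequality one integrates by parts.

Put $l=\lceil4\sqrt\varepsilon\,m\rceil$. For large $m$ we have $h^0(X,lA)>4\varepsilon m^2$. So any subscheme of length at most $4\varepsilon m^2$ lies in the divisor $Y$ of a section $\sigma\in H^0(X,lA)$ with $\sup_X\|\sigma\|=1$. By integration by parts and (P1),
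\begin{equation}\label{cln}
-\int\log\|\sigma\|\,\omega'\wedge\omega_\varphi
=-\int\log\|\sigma\|\,\omega'\wedge(\omega+t\theta)+\int\varphi\,\omega'\wedge(l\omega-[Y])\le c'l.
\end{equation}
Here $c'$ depends on $t$ and $\omega'$, but not on $\varepsilon$, $\varphi$, $m$ or $\sigma$. We fix $\varepsilon$ so that $l\le m$ and $c'l\le m/8$ for large $m$.

\emph{The $p$-adic case.} Take a regular projective model with simple normal crossings special fibre, on which $\varphi$, $\rho$, $\omega$, $\omega'$ and the $g_{D_i}$ are determined. After a small perturbation, $\omega_\varphi$ comes from a relatively ample $\QQ$-line bundle $\mathcal P$ on this model. We may assume that $X\setminus K$ is the set of points reducing into a union of components of the special fibre, which we call bad. After an unramified extension, all components $E_j$ are geometrically irreducible.

Let $m\mathcal P$ be very ample, and take a pencil $\langle f_0,f\rangle$ in it that is general on both fibres. Its base scheme is finite and flat, and avoids the intersections of the $E_j$. The part outside $K$ has length $m^2\omega_\varphi^2(X\setminus K)\le\varepsilon m^2$. Choose $\sigma$ vanishing on this part.

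Now let $C=\dv(f_0+\lambda f)$, where $\lambda$ has general reduction. Then $C$ is admissible. By Bertini, its closure meets each $E_j$ in an irreducible curve which lies neither in another component nor in the closure of $Y\cup\Delta$. Hence
\[\int_C\log\|\sigma\|\,\omega'=m\int\log\|\sigma\|\,\omega'\wedge\omega_\varphi,\qquad\int_C\rho\,\omega=m\int\rho\,\omega\wedge\omega_\varphi,\]
which gives (3). Take $K'=K$. We have $\|f\|_\varphi\le1$, with equality at the points of $C$ above the generic points of its reduction. These include the boundary points of $C\setminus K$. This gives (1) and (2).

It remains to prove continuity. By Zariski's lemma, the matrix $(E_j\cdot E_{j'}\cdot\mathcal P)$ indexed by the bad components is negative definite. So we can add a rational combination of bad components to the divisor defining $g_{D_i}$ to obtain a divisor $\mathcal D_i$ with $\mathcal D_i\cdot E_j\cdot\mathcal P=0$ for all bad $j$. Any $C'$ near $C$ has the same reduction as $C$, and $\mathcal D_i$ has degree zero on each bad component of this reduction. The model Green function of $\mathcal D_i$ therefore restricts to $G_{D_i}$ on $C'$. Thus $G_{D_i}-g_{D_i}$ is the restriction of one continuous function on $X$.

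\emph{The complex case.} Let $\varphi$ come from an embedding $X\subset\PP^q$ by sections of $m_0P$, and write $m=nm_0$. Let $\Phi=(f_0,f_1)$ be the restriction to $X$ of two independent unitarily invariant Gaussian forms of degree $n$, normalized to have variance one at each point. Let $\Sigma=\Phi^{-1}(0)$. Almost surely $\Sigma$ is finite, reduced and disjoint from $\Delta\cup\partial K$. Below, exponents and implied constants may depend on $\varphi$ but not on $n$.

We claim that, with probability tending to one,
\begin{equation}\label{loj}
n^{-\kappa}\operatorname{dist}(z,\Sigma)\le\|\Phi(z)\|_\varphi\le n^\kappa\qquad(z\in X)
\end{equation}
for some $\kappa$. The number of coefficients is polynomial in $n$, so the $C^2$-norm of $\Phi$ is at most some $n^b$ with probability tending to one. Let $\nu(z)$ be the least singular value of $\nabla\Phi(z)$. At a fixed point, $\Phi(z)$ and $\nabla\Phi(z)$ are independent Gaussians, so $\|\Phi(z)\|_\varphi+\nu(z)\le2\eta$ has probability $O(\eta^6)$. Take $\eta=n^{-2b-1}$. A union bound over a net of $O((n^b/\eta)^4)$ points shows that $\|\Phi\|_\varphi+\nu\ge\eta$ everywhere, with probability tending to one. The inverse function theorem, with these polynomial bounds, gives \eqref{loj}.

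By unitary invariance, the expected counting measure of $\Sigma$ is $m^2\omega_\varphi^2$, and the expected current of a member $C_\lambda$ of the pencil is $m\omega_\varphi$. By Markov's inequality we can fix $\Phi$ satisfying \eqref{loj} and
\[\#(\Sigma\setminus K_1)\le4\varepsilon m^2,\qquad\operatorname{avg}_\lambda\int_{C_\lambda}\rho\,\omega\le\frac m{4N},\]
where the average is over $\lambda\in\PP^1(\CC)$ for the invariant measure. Choose $\sigma$ vanishing on $\Sigma\setminus K_1$. Integration by parts gives
\[\operatorname{avg}_\lambda\Bigl(-\int_{C_\lambda}\log\|\sigma\|\,\omega'\Bigr)
=-m\int\log\|\sigma\|\,\omega'\wedge\omega_\varphi+\int\log\|\Phi\|_\varphi\,\omega'\wedge(l\omega-[Y]).\]
By Lelong's monotonicity, the area of $Y$ in a ball of radius $\delta$ is $O(l\delta^2)$. Since $\#\Sigma=O(m^2)$, splitting $Y$ at distance $m^{-2}$ from $\Sigma$ gives $-\int_Y\log\operatorname{dist}(\cdot,\Sigma)\,\omega'\le O(l\log m)$. By \eqref{cln} and \eqref{loj}, the displayed average is therefore at most $c'lm+O(l\log m)\le m^2/4$.

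By Markov's inequality, Bertini and Sard, some $C=C_\lambda$ is admissible and satisfies (3). Let $f$ be the unit linear combination of $f_0,f_1$ orthogonal to the one defining $C$. On $C$ we have $\|f\|=\|\Phi\|$ and $\dv f=\Sigma$. Let $K'$ be a concentric closed ball between $K_1$ and $K$ whose boundary is at distance $\gg m^{-2}$ from $\Sigma$. Then \eqref{loj} and \eqref{env} give (1) and (2) for large $m$.

Finally, the bordered surfaces $C'\setminus\operatorname{int}K$ form a smooth family near $C$, so their Green functions vary continuously.
\end{proof}

\begin{proposition}\label{local}
Fix $t$. For all sufficiently large and divisible $m$ there is a nonempty open Galois-stable set $\mathcal W\subset|m(A+tD)|(\bar F)$ of admissible curves on which $R_C$ is bounded and
\[R_C(B_a,D)\le\bigl(\sup_{B_a}u_t+6\bigr)(C\cdot B_a)\qquad(1\le a\le s).\]
\end{proposition}

\begin{proof}
Put $b_a=\sup_{B_a}u_t$. Choose disjoint neighbourhoods $V_a$ of the $B_a$, away from $K$, with $u_t\le b_a+1$ on $V_a$. Choose $T$ so that \eqref{rho} holds and $\rho_a$ is supported in $V_a$. Then choose a positive $\omega'$ with $\Theta_a\le\omega'$ for all $a$, and apply Lemma \ref{pencil}. On $C$ put
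\[G=G_D,\qquad w=g+1+\frac1{mt}\log\frac{\|f\|}{\|\sigma\|}.\]
Since $G\ge0$ vanishes on $K$, we have $dd^cG\ge-[D|_C]$. So by (2),
\[dd^c(w-G)\le\frac1{mt}[\dv(f/\sigma)]-\frac{m-l}{mt}\,\omega\le0\quad\text{on }C\setminus K'.\]
On the boundary of $C\setminus K'$ we have $w\ge0=G$. The maximum principle gives $G\le w$ on $C\setminus K'$. By (1), the continuous function $y=\max(G-g-b_a-3,\,0)$ therefore satisfies
\[0\le y\le-\frac1{mt}\log\|\sigma\|\quad\text{on }C\cap V_a.\]
There $dd^c(G-g)=-\theta$, so $dd^cy\ge-N\omega$. Using (3), we get
\[\sum_{x\in C\cdot B_a}y(x)=\int_Cy\,\Theta_a-\int_C\rho_a\,dd^cy\le\int_{C\cap V_a}y\,\omega'+N\int_C\rho\,\omega\le2m.\]
As $C\cdot B_a=mA\cdot B_a\ge m$, it follows that $R_C(B_a,D)\le(b_a+5)(C\cdot B_a)$. Take for $\mathcal W$ the union of the conjugates of a small neighbourhood of $C$.
\end{proof}

We next examine when $\sup_{B_a}u_t$ stays bounded. Over $\CC$ we use the injectivity theorem of Gongyo and Matsumura \cite[Theorem 1.3]{GM}, which reads as follows. Let $(M,h_M)$ and $(L,h_L)$ be line bundles with semipositive singular metrics on a compact K\"ahler manifold. Assume $h_M=h_L^ah_E$, where $a>0$ and $h_E$ is the singular metric of an effective $\mathbb R$-divisor $E$. Then multiplication by a nonzero $h_L$-bounded section of $L$ is an injection
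\[H^q(\cO(K_X+M)\otimes\mathcal I(h_M))\longrightarrow H^q(\cO(K_X+M+L)\otimes\mathcal I(h_Mh_L)).\]

\begin{lemma}\label{rigid}
Let $B$ be one of the $B_a$. Assume that $\cO(eB)$ is trivial on each component of $B$ for some $e\ge1$, so that $\cO(eB)|_{B_\red}$ is described by its holonomies in $\bar F^\times$ along the loops of the dual graph. Assume that $\sup_Bu_t$ is bounded below as $t\to\infty$.
\begin{enumerate}
\item Every holonomy has absolute value one.
\item If $F=\CC$ and $\cO(B)|_{B_\red}$ is torsion, then $h^0(X,nB)$ is unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u$ be the decreasing limit of the $u_t$. By compactness it is finite at some point of $B$. Let $\tau_i$ trivialize $\cO(eD)$ on a component $D_i$ of $B$. The function $eu-\log\|\tau_i\|$ on the complete curve $D_i$ is either subharmonic or identically $-\infty$. In both cases it is constant. Since $B$ is connected, all these constants are finite. So each $\tau_i$ has constant norm for the metric $\|\cdot\|e^{-eu}$, which proves (1).

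(2) The positive current $\theta+dd^cu$ has zero Lelong numbers along $B$, because $u$ is finite there. By the Hodge index theorem its class is a positive multiple of that of $B$. The current $[B]$ has zero Lelong numbers off $B$. Hence a metric $h$ with minimal singularities on $\cO(B)$ has zero Lelong numbers everywhere. The canonical section is $h$-bounded.

For real $b>0$ put $Z_b=\lceil bB\rceil$. Take an integer $n>b$, and give $M=nB$ the metric $h^bh_{(n-b)B}$. By Skoda's integrability theorem and H\"older's inequality, its multiplier ideal is $\cO(-\lfloor(n-b)B\rfloor)$. Apply the injectivity theorem with $L=jB$ and $h_L=h^j$. It shows that $H^1(K_X+Z_b)\to H^1(K_X+Z_{b'})$ is injective for $b'=b+j$, hence for all $b'\ge b$. Dually, $H^1(-Z_{b'})\to H^1(-Z_b)$ is surjective. The exact sequences
\[0\to\CC\to H^0(\cO_{Z_b})\to H^1(X,-Z_b)\to H^1(X,\cO_X)\]
now show that $H^0(\cO_{Z_{b'}})\to H^0(\cO_{Z_b})$ is surjective.

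Replace $e$ by a multiple such that $\cO(eB)|_{B_\red}$ is trivial, and let $n$ be a positive multiple of $e$. For small $\delta>0$ the kernel of $\cO_{Z_{n+\delta}}\to\cO_{nB}$ is $\cO(-nB)|_{B_\red}$, which has a nowhere vanishing section. By induction, $h^0(\cO_{nB})\ge n/e$.

The section obtained for $n=e$ lifts to a function on $(n+e)B$. This lift vanishes on $eB$ and generates $\cO(-eB)|_{nB}$. Hence $\cO(nB)|_{nB}$ is trivial, and $h^0(X,nB)\ge n/e-h^1(X,\cO_X)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}
We first recall Rumely's theorem. Let $C$ be a smooth projective geometrically integral curve over a totally imaginary number field $k$, and $\mathfrak X\subset C(\bar k)$ a nonempty finite Galois-stable set. For each $v$ let $E_v$ be a nonempty subset of $C$ over $k_v$, disjoint from $\mathfrak X$. For infinite $v$, assume it is a compact region with smooth boundary. For finite $v$, assume it is a finite union of affinoid domains. For almost all $v$, assume it is the complement of the residue discs of $\mathfrak X$.

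Over a field splitting $\mathfrak X$, choose local parameters $z_x$ at the points $x\in\mathfrak X$. Let $G_w(\cdot,y)$ be the Green function of $E_w$ with pole $y$. The \emph{Green matrix} is
\[\Gamma_{xy}=\sum_wn_wG_w(x,y)\quad(x\ne y),\qquad\Gamma_{xx}=\sum_wn_w\bigl(G_w(\cdot,x)+\log|z_x|_w\bigr)(x).\]
It is symmetric and Galois-invariant, and its off-diagonal entries are nonnegative. The Cantor capacity exceeds one exactly when $\Gamma$ is negative definite.

\begin{theorem}[{Rumely \cite[Theorem 0.3]{Ru2}}]\label{FS}
If $\Gamma$ is negative definite, then infinitely many points of $C(\bar k)$ have all their conjugates in $E_v$ for every $v$.
\end{theorem}

\emph{Necessity.} Let $f$ be a nonconstant regular function on $U$. After subtracting a constant, it has a zero. Choose a finite set $S$ of places, containing the infinite ones, such that $f$ is regular on a model $\mathcal U$ that is smooth and surjective over $\cO_S$. Put $W_v=\{0<|f|_v<1\}$ for $v\in S$, and $W_v=\mathcal U(\bar\cO_v)$ otherwise. By the product formula, $(W_v)$ contains no point.

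\emph{Sufficiency.} Assume $H^0(U,\cO_U)=k$, and let $(W_v)$ be an adelic open set.

\emph{Step 1: the boundary.} Removing a closed point if necessary, we may assume that $U$ is not proper. Write $U=X\setminus\Delta$, with $X$ smooth projective and $\Delta=\sum_{i=1}^rD_i$ a simple normal crossings divisor. After enlarging $k$, the $D_i$ are geometrically irreducible and their intersection points are rational.

The form $I=(D_i\cdot D_j)$ is negative semidefinite. Otherwise some divisor supported on $\Delta$ has positive square. Replacing its coefficients by their absolute values gives an effective one with positive square. That divisor is big, and so produces nonconstant functions on $U$. By Zariski's lemma, the radical of $I$ is spanned by effective divisors $B_1,\dots,B_s$ whose supports are distinct connected components of $\Delta$. Put $D=\sum B_a$, and fix an ample $A$.

Choose a finite set $S$ of places, containing the infinite ones, with the following properties.
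\begin{itemize}
\item $X$ and the $D_i$ have smooth projective models over $\cO_S$, and $A$ extends to a relatively ample bundle. Then so does $A+tD$ for every $t\ge0$.
\item For $v\notin S$, the set $W_v$ consists of the points whose reduction avoids $\Delta$, and the residue field has more than $r$ elements.
\item Whenever a multiple of $\cO(B_a)$ is trivial on each component of $B_a$, its holonomies are $S$-units.
\end{itemize}
Enlarge $k$ so that it is totally imaginary and each $W_v$ with $v\in S$ has a $k_v$-point. For $v\in S$ fix the data of Section 2, with a ball or bidisc $K_v$ whose points lie in $W_v$. Write $u_{t,v}$ and $R_{C,v}$ for the resulting objects. Outside $S$ use the model metrics. These metrics define heights $h_Z$, linear in the divisor $Z$ supported on $\Delta$.

\emph{Step 2: the choice of $t$.} We claim that for $t$ large, every $m\ge1$, and every $C\in|m(A+tD)|$ containing no $D_i$,
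\begin{equation}\label{margin}
h_D(C\cdot B_a)+\sum_{v\in S}n_v\bigl(\sup_{B_a}u_{t,v}+6\bigr)(C\cdot B_a)\le-1\qquad(1\le a\le s).
\end{equation}
The bundle $N_i=\cO(D)|_{D_i}$ has degree zero. So on $D_i(\bar k)$ the height $h_D$ differs by a bounded function from a canonical height, which extends to a homomorphism on $\operatorname{Pic}(D_{i,\bar k})$. By the Faltings--Hriljac formula, the value of this homomorphism at $N_i$ is $-\langle N_i,N_i\rangle$, where $\langle\,,\rangle$ is the N\'eron--Tate pairing. The cycle $C\cdot D_i$ has degree $mA\cdot D_i$ and class $m(A|_{D_i}+tN_i)$. Hence
\[h_D(C\cdot D_i)\le m\bigl(c_1-t\langle N_i,N_i\rangle\bigr),\]
with $c_1$ independent of $t$, $m$ and $C$. Also $C\cdot B_a=mA\cdot B_a$, and the $u_{t,v}$ are bounded above uniformly in $t$. This proves \eqref{margin} if $N_i$ is not torsion for some component $D_i$ of $B_a$.

If all these $N_i$ are torsion, it suffices to find one $v\in S$ with $\sup_{B_a}u_{t,v}\to-\infty$. Suppose there is none. By Lemma \ref{rigid}(1) and the choice of $S$, the holonomies have absolute value one at every place. By Kronecker's theorem they are roots of unity, so $\cO(B_a)$ is torsion on $(B_a)_\red$. Lemma \ref{rigid}(2), at an infinite place, now gives a nonconstant function on $U$. This contradiction proves the claim.

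\emph{Step 3: the choice of the curve.} Fix such a $t$. Take $m$ so that Proposition \ref{local} gives an open set $\mathcal W_v$ for each $v\in S$, and so that $m(A+tD)$ is very ample over $\cO_S$. Enlarge $k$ so that each $\mathcal W_v$ has a $k_v$-point. Heights and Green functions are unchanged by this extension.

The members containing $D_i$ form a linear subspace $\Lambda_i$ of codimension $\ge2$ in the projective space $|m(A+tD)|$. For $v\notin S$, let $\mathcal W_v$ be the set of members over $k_v$ whose reduction contains no component of the reduction of $\Delta$. It is nonempty, because the residue field has more than $r$ elements. Thus the $\mathcal W_v$ define a nonempty open set of adelic points of $|m(A+tD)|\setminus\bigcup\Lambda_i$.

By \cite[Proposition 2.7]{Chen}, the rational points of the complement of a closed subset of codimension $\ge2$ in projective space are dense in its adelic points, with no place omitted. So some member $C_0$ over $k$ lies in every $\mathcal W_v$.

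Choose a pencil $\ell\cong\PP^1_k$ through $C_0$ with no base point on $\Delta$. It defines finite morphisms $D_i\to\ell$, and $\ell(k_v)\subset\mathcal W_v$ for almost all $v$. Apply Hilbert's irreducibility theorem, with weak approximation to $C_0$ at the remaining places. We obtain infinitely many $C\in\ell(k)$ that lie in every $\mathcal W_v$ and for which each $C\cap D_i$ is a single Galois orbit. Their heights $h(C)$, as points of $\ell$, are unbounded.

\emph{Step 4: the Green matrix.} For such a $C$ put $\mathfrak X=C\cap\Delta$. Let $E_v=C\cap K_v$ for $v\in S$. For $v\notin S$, let $E_v$ be the set of points of $C$ whose reduction avoids $\Delta$. These sets satisfy the hypotheses preceding Theorem \ref{FS}, and their points lie in $W_v$.

For $v\notin S$, the curvature of $\cO(D_j)|_C$ is carried by the points above the generic points of the reduction of $C$. These lie in $E_v$, since $C\in\mathcal W_v$. Hence $g_{D_j}$ is itself the Green function of $E_v$ with polar divisor $D_j|_C$.

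Define a symmetric bilinear form by $\Gamma(D_i,D_j)=\sum\Gamma_{xy}$, summed over $x\in C\cap D_i$ and $y\in C\cap D_j$. For $x\in\mathfrak X$, let $\epsilon=1$ if $x\in D_j$ and $\epsilon=0$ otherwise. Then $h_{D_j}(x)=\sum_wn_w(g_{D_j}+\epsilon\log|z_x|_w)(x)$. It follows that
\begin{equation}\label{green}
\Gamma(Z,Z')=h_{Z'}(C\cdot Z)+\sum_{v\in S}n_vR_{C,v}(Z,Z').
\end{equation}

The function $C\mapsto h_{D_j}(C\cdot D_i)$ is a Weil height on $\ell$ for the norm of $\cO(D_j)|_{D_i}$ under $D_i\to\ell$. This norm has degree $D_i\cdot D_j$. Since the $R_{C,v}$ are bounded,
\begin{equation}\label{asym}
\Gamma=h(C)\,I+O(1).
\end{equation}
On the radical of $I$ we have more. By \eqref{green}, Proposition \ref{local} and \eqref{margin}, $\Gamma(B_a,D)\le-1$ for every $a$. So the symmetric matrix $(\Gamma(B_a,B_b))$ has nonnegative off-diagonal entries and row sums at most $-1$. Its eigenvalues are therefore at most $-1$. As $I$ is negative definite on a complement of its radical, \eqref{asym} shows that the form $\Gamma$ is negative definite once $h(C)$ is large.

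By Perron--Frobenius, the largest eigenvalue of $(\Gamma_{xy})$ has a nonnegative eigenvector. Averaging makes this eigenvector Galois-invariant, hence constant on each $C\cap D_i$. So the largest eigenvalue is negative. Theorem \ref{FS} gives a point contained in $(W_v)$. \qed

\begin{corollary}
The following surfaces contain no complete curve and satisfy the complete local-global principle. They continue to satisfy it after finitely many closed points are removed.
\begin{enumerate}
\item The universal vector extension of an elliptic curve.
\item The complement of the strict transform $E'$ of a smooth cubic $E$ in the blow-up of $\PP^2$ at $p_1,\dots,p_r\in E(k)$, where $r\ge9$ and the classes $\cO_E(1),p_1,\dots,p_r$ are linearly independent in $\operatorname{Pic}(E)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first surface is Serre's example. It has only constant regular functions and is biholomorphic to $(\CC^\times)^2$.

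In the second, a complete curve would give a relation among the given classes. For $n\ge1$ the bundle $\cO(nE')|_{E'}$ is nontrivial of degree $\le0$, so it has no section and $h^0(nE')=1$.

Removing finitely many points does not change the ring of regular functions, so Theorem \ref{main} applies in all cases.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Let $\pi:Y\to T$ be a non-isotrivial abelian scheme of relative dimension two over a smooth projective geometrically connected curve over a number field $k$. For example, take the universal family over a compact Shimura curve with level structure. Let $L$ be a symmetric relatively ample line bundle that is trivial along the zero section. Let $U$ be the total space of $-L$. Then $\dim U=4$ and $H^0(U,\cO_U)=\bigoplus_{j\ge0}H^0(Y,jL)$.

Let $j\ge1$, and let $V=\pi_*\cO(jL)$, of rank $d$. The kernel of the polarization $jL$ is finite \'etale over $T$, and it acts irreducibly on each fibre of $\PP(V)$ \cite{Mum}. An irreducible projective representation of a finite group is rigid and has finite centralizer. So $\PP(V)$ becomes trivial on a finite \'etale cover of $T_{\bar k}$, and there $V\cong M^{\oplus d}$ for a line bundle $M$.

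By \cite[Chapter I, Theorem 5.1]{FC}, the class $2\det V+d\lambda$ is torsion, where $\lambda$ is the Hodge line bundle. Since $\pi$ is not isotrivial, $\deg\lambda>0$. Thus $\deg M<0$ and $H^0(Y,jL)=0$. This shows that $H^0(U,\cO_U)=k$.

Choose an adelic metric on $L$, given by a model outside a finite set $S$ containing the infinite places. Since $Y$ is projective and $[2]^*L\cong4L$, Tate's limit $\hat h_L$ differs from $h_L$ by a bounded function. On each fibre it is the N\'eron--Tate height, which is nonnegative. So $h_L\ge-c_2$ on $Y(\bar k)$ for some $c_2>0$.

Put $W_v=\{y:0<\|y\|_v<e^{-c_2-1}\}$ for $v\in S$, and $W_v=\{y:\|y\|_v\le1\}$ otherwise. This is an adelic open set of $U$. If it contained a point $y$, lying above $b\in Y(\bar k)$, then
\[h_L(b)=\sum_wn_w\log\|y\|_w\le-c_2-1,\]
which is impossible. For $n>4$, take $U\times\PP^{n-4}$. \qed

\end{document}
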